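# Beyond price setting: optimal truthful revenue for ad slot scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Muthukrishnan, Nikolova and Pál introduced the price-setting mechanism for scheduling click-maximizing advertisers with private budgets and private maximum costs per click. They conjectured that no truthful mechanism does better in revenue. The best guarantee known for this model and its autobidding generalizations is 1/2 of the first-best revenue.

We show that the optimal guarantee for truthful randomized mechanisms is exactly 3/4, and that it is attainable in every convex environment. With public budgets it is attainable deterministically; with private budgets it is not. We also beat 1/2 under the stronger notions of truthfulness. A universally truthful mechanism guarantees 4/7 for multiple keywords with arbitrary click-through rates, and a deterministic mechanism guarantees a constant strictly above 1/2 in the original model. No result needs a large-market assumption.

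## 1. Model, previous work and results

### 1.1 Model

An *environment* is a public, compact, convex, down-closed set $K\subseteq\mathbb R_+^n$ of feasible click vectors. We assume $U_i:=\max_{c\in K}c_i>0$ for all $i$. Bidder $i$ has a private type $(m_i,B_i)\in(0,\infty)^2$: a maximum cost per click and a budget. Put
$$w_i(c)=\min\{m_ic,\ B_i\}.$$
As in [1], her utility for $c$ clicks is $c$ if she pays at most $w_i(c)$, and $-\infty$ otherwise.

A mechanism maps reported types to an allocation in $K$ and to payments. Payments must respect the reported constraints in every realization. A mechanism is *truthful* if reporting the true type maximizes expected utility, whatever the others report. It is *universally truthful* if it is a fixed distribution over deterministic truthful mechanisms.

The *first-best revenue*, also called the optimal liquid welfare, is
$$\mathrm{OPT}=\max_{c\in K}\sum_i w_i(c_i).$$
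This is the revenue of the non-truthful revenue-maximizing mechanism of [1] on the true types. A mechanism *guarantees* $\rho$ if its expected revenue is at least $\rho\cdot\mathrm{OPT}$ on every type profile.

Write $c(S)=\sum_{i\in S}c_i$. Two classes of environments are of particular interest.

* **Slot environments.** Slots receive $D_1\ge D_2\ge\dots\ge0$ clicks, with the list padded by zeros. Let $f(s)=D_1+\dots+D_s$. By [1, Lemma 1], a vector $c\ge0$ can be scheduled if and only if $c(S)\le f(|S|)$ for every set $S$ of bidders.
* **Multi-keyword environments.** Here $c_i=\sum_t\gamma_{it}y_{it}$, where $(y_{it})_i$ lies in the slot environment of keyword $t$, and the rates $\gamma_{it}\ge0$ are public. With one slot per keyword this is the autobidding model of [2], where $c_i$ is value and $1/m_i$ is the return-on-spend target.

### 1.2 Previous work

The price-setting mechanism [1] guarantees at most $1/2$. With one slot, one click, and types $(M,1)$ and $(1,1)$ for $M>1$, it earns $1$, while $\mathrm{OPT}=2-1/M$.

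For one divisible item, Lu, Xu and Zhang [3] gave truthful mechanisms guaranteeing $1/52$ with private budgets and $1/2-\delta$ with public budgets. The best previous result we know is due to Liu, Shen and Wang [2]: for many items and private budgets, market clearing is incentive compatible and has a tight guarantee of $1/2$. The same tight factor was proved for first-price pacing equilibria by Caragiannis, Ipsen and Skoulakis [4]. Afiouni and Kroer [5] proved it for the liquid welfare of pacing equilibria in general bid-maximizing pay-your-bid mechanisms, including position auctions.

### 1.3 Results

**Theorem 1.** In every environment:

* (a) There is a truthful randomized mechanism that guarantees $3/4$.
* (b) If budgets are public, or merely cannot be overstated, there is a deterministic truthful mechanism that guarantees $3/4$.

**Theorem 2.** Already for one slot and two bidders:

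* (a) No truthful randomized mechanism guarantees more than $3/4$, even with public budgets.
* (b) With private budgets, no deterministic truthful mechanism guarantees more than $\sqrt3-1<3/4$.

Theorem 1(a) uses the hardness of the constraints in the model: a bidder avoids even a small probability of violating them. The next two theorems do not rely on rare events.

**Theorem 3.** In every multi-keyword environment there is a universally truthful mechanism that guarantees $4/7$.

**Theorem 4.** In every slot environment there is a deterministic truthful mechanism that guarantees $1/2+10^{-7}$.

Both parameters are private in Theorems 1(a), 3 and 4. The conjecture in [1] is stated informally. Read as a claim about worst-case revenue guarantees, it is false even for deterministic mechanisms, by Theorem 4. We have not optimized the constant in that theorem.

**Borrowed ideas.** We build on the Eisenberg–Gale-type program for pacing equilibria [2, 5, 6]. Deterring overstatement by occasionally charging the whole reported budget is due to Bhattacharya, Conitzer, Munagala and Xia [7]. Theorem 2(a) adapts an argument of Dobzinski and Paes Leme [8] for quasi-linear bidders. The random weights and revenue splitting in Theorem 3 are inspired by online matching [9, 10]. The permutation-sign device in Theorem 4 comes from Aggarwal et al. [11].

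## 2. The market rule

Throughout, $z\in K$ is a first-best allocation. By down-closedness we may assume $z_i\le B_i/m_i$, so that $\mathrm{OPT}=\sum_i m_iz_i$.

Let $p_i(c)=\min\{m_i,B_i/c\}$, with $p_i(0)=m_i$. This function is continuous and nonincreasing, and $c\,p_i(c)=w_i(c)$. Define the concave function
$$\Phi(c)=\sum_i\phi_i(c_i),\qquad \phi_i(c)=\int_0^c p_i(u)\,du .$$
The *market rule* $X^K(m,B)$ is the maximizer of $\Phi$ over $K$ that has least Euclidean norm. If $x=X^K(m,B)$ and $\pi_i=p_i(x_i)$, first-order optimality gives
$$\pi\cdot c\le\pi\cdot x\qquad\text{for all }c\in K. \tag{1}$$

**Lemma 1.** Fix the other bidders' types. Suppose two types of bidder $i$ have functions $p_i,p_i'$ and receive $x_i,x_i'$ under the market rule. If $0<c<x_i'$ and $p_i(c)\ge p_i'(c)$, then $x_i\ge c$. In particular, $X_i^K$ is nondecreasing in $m_i$ and $B_i$.

*Proof.* For $\tau>0$, let $x^\tau$ be the unique maximizer of $\Phi(y)-\tau\|y\|^2$ over $K$. Comparison with $x$ shows that $\|x^\tau\|\le\|x\|$, and that $\Phi(x^\tau)\to\Phi(x)$ as $\tau\to0$. Hence $x^\tau\to x$. Define $x'^\tau\to x'$ in the same way.

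The function
$$V_\tau(u)=\max\Big\{\sum_{k\ne i}\phi_k(y_k)-\tau\|y\|^2:\ y\in K,\ y_i=u\Big\}$$
is concave on $[0,U_i]$ and does not depend on $i$'s type. The unique maximizer of $\phi_i+V_\tau$ is $x_i^\tau$. So $x_i^\tau>c$ if and only if $p_i(c)+V_\tau'(c+)>0$, and likewise for the other type.

For small $\tau$ we have $x_i'^\tau>c$, and therefore $x_i^\tau>c$. Let $\tau\to0$. ∎

Exact ties need care in this model. With one click and two bidders of type $(1,1)$, the loser of the tie in [1] can bid $2$ and win at price $1$. The following rounding procedure is truthful on all profiles, including those with ties.

**Lemma 2 (rounding).** Fix an environment $K'$, weights $\alpha_i>0$ and a number $r>1$. Let $x=X^{K'}((\alpha_im_i)_i,(\alpha_iB_i)_i)$. For each $i$, let $Q_i\subseteq\{r^k:k\in\mathbb Z\}$ depend only on the other bidders' reports. There is an allocation rule $c$ such that:

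* $c_i\in Q_i\cup\{0\}$ and $c_i\le x_i$;
* $c_i\ge\ell$ for every $\ell\in Q_i$ with $\ell<x_i$;
* allocating $c_i$ and charging the reported $w_i(c_i)$ is truthful.

*Proof.* Fix the others' reports. Call $\ell\in Q_i$ *available* to the report $w_i$ if some report $w_i'$ has $w_i'(\ell)\le w_i(\ell)$ and yields $x_i'>\ell$.

Every $\ell\in Q_i$ below $x_i$ is available, by taking $w_i'=w_i$. Every available $\ell$ is at most $x_i$, by Lemma 1. Let $c_i$ be the largest available element, or $0$ if there is none.

Suppose a misreport $\tilde w_i$ obtains $\ell>0$ at a payment the bidder can afford. Then $\tilde w_i(\ell)\le w_i(\ell)$, so $\ell$ is also available to the true report. ∎

## 3. Proof of Theorem 1

The basic rule is to **triple all bids, run the market rule, and charge according to the untripled reports**. Let $x=X^K(3m,B)$. Then (1) holds with $\pi_i=\min\{3m_i,B_i/x_i\}$.

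**Lemma 3.** Consider one bidder and drop the index. Let $x\ge0$, $0\le z\le B/m$ and $\pi=\min\{3m,B/x\}$. Put
$$L=w(x)+\tfrac14\pi(z-x),\qquad L'=w(x)+\tfrac13\pi(z-x).$$

1. $L\ge\frac34mz$.
2. If $x\ge2B/m$, then $L\ge\frac34mz+\frac{B^2}{4mx}$.
3. If $x<2B/m$, then $L'\ge0.82\,mz$.

*Proof.* Rescale clicks and money so that $m=B=1$. All three claims are affine in $z$, so it suffices to check $z=0$ and $z=1$.

At $z=0$, claims 1 and 3 follow from $\pi x\le3w(x)$, and claim 2 reads $\frac34\ge\frac1{4x}$. At $z=1$ the values are:

| range | $L$ | $L'$ |
|---|---|---|
| $x\le\frac13$ | $\frac34+\frac x4$ | $1$ |
| $\frac13\le x\le1$ | $x+\frac1{4x}-\frac14\ge\frac34$ | $x+\frac1{3x}-\frac13\ge\frac2{\sqrt3}-\frac13>0.82$ |
| $x\ge1$ | $\frac34+\frac1{4x}$ | $\frac23+\frac1{3x}$, which exceeds $\frac56$ if $x<2$ |

This proves all three claims. ∎

### 3.1 Part (b)

Allocate $x$ and charge $w_i(x_i)$. Summing Lemma 3(1) over the bidders and using (1) gives revenue at least $\frac34\mathrm{OPT}$.

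For truthfulness, let a bidder of type $(m,B)$ report $(m',B')$ with $B'\le B$, and suppose she receives $x'>0$ clicks at an affordable payment.

If $m'\le m$, she does not gain, by monotonicity. If $m'>m$, affordability forces $B'\le mx'$. For every $c\in[x'/3,x')$ we then have
$$\min\{3m',B'/c\}\le B'/c\le\min\{3m,B/c\}.$$
By Lemma 1, the true report obtains at least $c$ clicks for all such $c$, and hence at least $x'$ clicks. ∎

### 3.2 Part (a)

We add random audits. To avoid losing anything in the ratio, we first move $x$ slightly inward while keeping the rule monotone.

**Step 1: capping.** Replace each reported $B_i$ by $\min\{B_i,m_iU_i\}$. This does not change $w_i$ on $[0,U_i]$. From now on $B_i$ denotes the capped budget. Compute $x=X^K(3m,B)$.

**Step 2: shrinking.** Define
$$\sigma_k=\frac{B_k^2}{4m_kU_k},\qquad \eta_i=\min\Big\{\frac1{16},\ \min_{k\ne i}\frac{\sigma_k}{nB_i}\Big\},\qquad y_i=(1-\eta_i)x_i .$$
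The number $\eta_i$ is positive, nonincreasing in $B_i$, and otherwise independent of $i$'s report. So $y_i$ is nondecreasing in the capped type $(m_i,B_i)$. We claim that
$$\sum_iw_i(y_i)>\tfrac34\mathrm{OPT}. \tag{2}$$

Concavity gives $w_i(y_i)\ge(1-\eta_i)w_i(x_i)$. If $x_i<2B_i/m_i$ for all $i$, then Lemma 3(3) and (1) give
$$\sum_iw_i(y_i)\ge\tfrac{15}{16}\cdot0.82\cdot\mathrm{OPT}>\tfrac34\mathrm{OPT}.$$

Otherwise, pick $k$ with $x_k\ge2B_k/m_k$. Parts 1 and 2 of Lemma 3, together with (1), give $\sum_iw_i(x_i)\ge\frac34\mathrm{OPT}+\sigma_k$. In passing from $x$ to $y$, the term of bidder $k$ remains $B_k$. Each other term drops by at most $\eta_iB_i\le\sigma_k/n$. The total drop is less than $\sigma_k$, which proves (2).

**Step 3: the lottery.** Let $N=\{i:x_i>0\}$. For a small $\tau>0$, run the following lottery.

* For each $i\in N$, with probability $\tau$, *audit* $i$. She receives $B_i/m_i\le U_i$ clicks and pays $B_i$. The others receive and pay nothing.
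* With the remaining probability, each $i\in N$ receives
$$c_i=\frac{y_i-\tau B_i/m_i}{1-|N|\tau}$$
clicks and pays $w_i(c_i)$. The others receive and pay nothing.

As $\tau\to0$, we have $c_i\to y_i\in(0,x_i)$ for $i\in N$, and the expected revenue tends to $\sum_iw_i(y_i)$. By (2), we can take $\tau$ to be the largest power of $1/2$ below $1/n$ for which $0\le c\le x$ and the expected revenue is at least $\frac34\mathrm{OPT}$. All these quantities are computed from the reports. Although $\tau$ depends on the reports, bidder $i$'s expected number of clicks is always exactly $y_i$.

**Truthfulness.** A truthful bidder can afford every outcome and has expected utility $y_i$. A misreport that puts her outside $N$ gives utility $0$.

Any other misreport, with capped type $(m_i',B_i')$, is audited with positive probability. It gives utility $-\infty$ unless
$$B_i'\le\min\{m_iB_i'/m_i',\ B_i\},$$
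that is, unless $m_i'\le m_i$ and $B_i'\le B_i$. In that case it does not increase $y_i$. ∎

## 4. Proof of Theorem 2

There is one slot with one click. Suppose a truthful mechanism guarantees $\rho>0$, and let $M>1$.

**(a)** Both budgets are $1$. When $(m_1,m_2)=(1,M)$, we have $\mathrm{OPT}=2-1/M$, and the expected revenue is at most $\mathbb E[c_1]+1$. So
$$\mathbb E[c_1]\ge\rho(2-1/M)-1.$$
Type $(M,1)$ can afford every outcome of the report $(1,1)$. Hence bidder 1 obtains at least this many expected clicks at $(m_1,m_2)=(M,M)$. The same argument applies to bidder 2. Thus $2(\rho(2-1/M)-1)\le1$, and letting $M\to\infty$ gives $\rho\le3/4$.

**(b)** When both types are $(1,1)$, we have $\mathrm{OPT}=1$. So some bidder, say bidder 1, receives $a\ge\rho/2$ clicks. She pays at most $a$.

Change her type to $(M,a)$. She can afford the previous outcome, so she still receives at least $a$ clicks. The revenue is now at most $a+(1-a)=1$, while $\mathrm{OPT}=1+a-a/M$. Letting $M\to\infty$ gives $\rho(1+\rho/2)\le1$, so $\rho\le\sqrt3-1$. ∎

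## 5. Proof of Theorem 3

For $\pi\ge0$, let $h(\pi)=\max_{c\in K}\pi\cdot c$. This function is nondecreasing. We prove the theorem for every environment in which $h$ is *submodular*:
$$h(\pi\vee\pi')+h(\pi\wedge\pi')\le h(\pi)+h(\pi').$$
Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

Multi-keyword environments have this property. Assigning each keyword's slots in order of $\gamma_{it}\pi_i$ shows that
$$h(\pi)=\sum_t\int_0^\infty f_t\big(|\{i:\gamma_{it}\pi_i>u\}|\big)\,du,$$
and each set function $S\mapsto f_t(|S|)$ is submodular.

### 5.1 The mechanism

Let $\rho=0.5717$ and $\theta=(1-\rho)/3$. Draw independent weights $\alpha_i$, each equal to $a_k$ with probability $\theta_k$, where
$$(a_1,a_2,a_3,a_4)=(\tfrac18,\tfrac14,\tfrac13,\rho),\qquad(\theta_1,\theta_2,\theta_3,\theta_4)=(\theta,\theta,\theta,\rho).$$
Apply Lemma 2 with $K'=K$, these weights, and each $Q_i$ equal to the set of all integer powers of $1.0004$.

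The mechanism is feasible and universally truthful. Also $c_i\ge x_i/1.0004$, so $w_i(c_i)\ge w_i(x_i)/1.0004$. Since $\rho/1.0004>4/7$, it suffices to prove
$$\mathbb E\sum_iw_i(x_i)\ge\rho\cdot\mathrm{OPT}. \tag{3}$$

We use two properties of the weight distribution. With $a_0=0$,
$$\theta_k\frac{1-a_k}{a_k}\ge\sum_{j<k}\theta_j\qquad(1\le k\le4), \tag{4}$$
$$a_k+\sum_{j>k}\theta_j(1-a_j)\ge\rho\qquad(0\le k\le4). \tag{5}$$

Inequality (4) follows by substitution, with equality for $k=3,4$. Inequality (5) is an equality for $k=4$. For $k=0,1,2,3$, subtract $\rho(1-\rho)$ from both sides. The left sides become
$$\tfrac{55}{24}\theta,\qquad\tfrac18+\tfrac{17}{12}\theta,\qquad\tfrac14+\tfrac23\theta,\qquad\tfrac13.$$
Each exceeds $0.327$, while the right side is $\rho^2<0.327$.

### 5.2 How prices respond to a weight

Put $\pi_i=\alpha_ip_i(x_i)>0$. By (1), $h(\pi)=\pi\cdot x$. Moreover,
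$$\pi_ix_i=\alpha_iw_i(x_i)\le\alpha_iB_i,\quad\text{with equality if }\pi_i<\alpha_im_i. \tag{6}$$

The next lemma extends monotonicity and sensitivity properties of the kind proved for first-price pacing in [6].

**Lemma 4.** Raise the weight of bidder $i$, and denote the new quantities by primes. Then $\pi'\ge\pi$ and $h(\pi')-h(\pi)\le\pi_i'x_i'$.

*Proof.* Let $\lambda=\min_k\pi_k'/\pi_k$, and let $S$ be the set of indices attaining this minimum. Let $d$ equal $\pi$ on $S$ and zero elsewhere.

Put $v=\pi'/\lambda$ and $u=(1+\tau)\pi$. For small $\tau>0$ we have $u\vee v=v+\tau d$ and $u\wedge v=u-\tau d$. Submodularity gives
$$h(v)+h(u)\ge(v+\tau d)\cdot x'+(u-\tau d)\cdot x=h(v)+h(u)+\tau\,d\cdot(x'-x).$$
Therefore
$$\sum_{k\in S}\pi_kx_k'\le\sum_{k\in S}\pi_kx_k. \tag{7}$$

Suppose $\lambda<1$. Every $k\in S$ then has $\pi_k'<\pi_k\le\alpha_k'm_k$. By (6), $\pi_kx_k'=\alpha_k'B_k/\lambda>\pi_kx_k$, which contradicts (7). So $\pi'\ge\pi$.

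Now write $h(\pi')-h(\pi)=\sum_k(\pi_k'x_k'-\pi_kx_k)$. The indices with $\pi_k'=\pi_k$, if there are any, form the set $S$, and they contribute at most $0$ in total by (7). If $k\ne i$ and $\pi_k'>\pi_k$, then $\pi_k<\alpha_km_k$, so its term is at most $0$ by (6). The only possible remaining term is that of $i$, which is at most $\pi_i'x_i'$. ∎

### 5.3 Splitting the revenue

Let $e_i$ be the $i$th unit vector. Define
$$A_i(\pi)=\sup_{u\ge0}\big[uz_i-h(\pi\vee ue_i)+h(\pi)\big].$$
These shares have three properties.

* $A_i(\pi)\ge\pi_iz_i\ge0$. To see this, take $u=\pi_i$.
* $A_i$ is nondecreasing. For $\pi\le\pi'$, submodularity and monotonicity of $h$ give
$$h(\pi'\vee ue_i)-h(\pi')\le h(\pi\vee ue_i)-h((\pi\vee ue_i)\wedge\pi')\le h(\pi\vee ue_i)-h(\pi).$$
* $\sum_iA_i(\pi)\le h(\pi)$. For any vector $u\ge0$, submodularity gives
$$\sum_i[h(\pi\vee u_ie_i)-h(\pi)]\ge h(\pi\vee u)-h(\pi)\ge u\cdot z-h(\pi).$$

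Since $h(\pi)=\sum_i\alpha_iw_i(x_i)$, the third property yields
$$\sum_iw_i(x_i)\ge\sum_iG_i,\qquad G_i:=A_i(\pi)+(1-\alpha_i)w_i(x_i).$$

Fix $i$ and all weights other than $\alpha_i$, and put $W=m_iz_i\le B_i$. To prove (3), it suffices to show $\mathbb E[G_i]\ge\rho W$. Let $\pi^j$, $A^j$ and $R^j$ be the values of $\pi$, $A_i(\pi)$ and $w_i(x_i)$ when $\alpha_i=a_j$. By Lemma 4, $A^1\le\dots\le A^4$.

If $R^j\ge W$ for all $j$, then (5) with $k=0$ proves the claim.

Otherwise, let $k$ be the largest index with $R^k<W$. By (6), $\pi_i^k=a_km_i$. Hence $A^j\ge a_kW$ for all $j\ge k$. Also $\pi^1\vee a_km_ie_i\le\pi^k$. Taking $u=a_km_i$ in the definition of $A^1$ and using Lemma 4, we get
$$A^1\ge a_kW-\big(h(\pi^k)-h(\pi^1)\big)\ge a_kW-a_kR^k .$$
Consequently,
$$\mathbb E[G_i]\ge a_kW+R^k\Big(\theta_k(1-a_k)-a_k\sum_{j<k}\theta_j\Big)+W\sum_{j>k}\theta_j(1-a_j).$$
By (4) and (5), this is at least $\rho W$. ∎

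## 6. Proof of Theorem 4

We run the market rule on a set that slightly oversells some constraints, and then round down. Each bidder's grid is chosen from the others' reports in such a way that rounding always recovers the oversold clicks.

Extend $f$ linearly between integers, with $f(0)=0$. It is concave and nondecreasing. Set
$$\eta=10^{-6},\qquad\varepsilon=1/300,\qquad q=1.06,\qquad r=q^3 .$$

### 6.1 The mechanism

**The virtual environment.** Call an integer $s\ge1$ *flat* if $f(2s)\le1.01f(s)$, and *steep* otherwise. Let $K'$ consist of all $x\ge0$ such that, for every nonempty set $S$ with $s=|S|$,
$$\begin{aligned}
x(S)&\le f(s)&&\text{if $s$ is steep},&&\text{(A)}\\
x(S)&\le(1+\eta)f(s)&&\text{if $s$ is flat},&&\text{(B)}\\
x(S)+(\eta/\varepsilon)x_j&\le(1+2\eta)f(s)&&\text{if $s$ is flat and }j\in S.&&\text{(C)}
\end{aligned}$$
This is an environment, and it is invariant under permutations of the bidders. Let $x=X^{K'}(m,B)$.

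**The grids.** Call the integer powers of $r$ *levels*. For each $j\in\mathbb Z$, put $H=r^{2j+2}$ and give bidder $i$ the key
$$(\kappa_i,m_i,i),\qquad\kappa_i=\lfloor\log_qw_i(H)\rfloor.$$
Keys are ordered lexicographically. Let $\chi_i^j\in\{\pm1\}$ be the sign of the permutation that sorts the list of keys after $i$'s key is replaced by $+\infty$.

This sign does not depend on $i$'s report. If $i$ has rank $t$ in the true order, moving her to the top takes $n-t$ adjacent transpositions. Therefore **the signs $\chi_i^j$ alternate along the true order of the keys.**

For each $j$, put $r^{2j}$ into $Q_i$ if $\chi_i^j=1$, and put $r^{2j+1}$ into $Q_i$ otherwise.

**The outcome.** Apply Lemma 2 with $K'$, unit weights and these grids. The resulting mechanism is deterministic and truthful. Consecutive elements of $Q_i$ have ratio at most $r^3<1.69$, so
$$0.59\,x_i\le c_i\le x_i. \tag{8}$$
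It remains to prove that $c\in K$ and to bound the revenue.

### 6.2 Feasibility

We first record a consequence of symmetry:
$$x_k<u\le v<x_i\quad\Longrightarrow\quad p_k(u)<p_i(v). \tag{9}$$
If this failed, we could transfer a small amount from $i$ to $k$. The new vector lies in $K'$ by symmetry and convexity. It has no smaller $\Phi$ and a strictly smaller norm, contradicting the definition of $x$.

**Lemma 5.** Fix $j$, and let $r^{2j}\le v\le H=r^{2j+2}$. There is a set $E(v)$ of bidders with
$$\{i:x_i\ge v\}\subseteq E(v)\subseteq\{i:x_i\ge v/q\},\qquad\Big|\sum_{i\in E(v)}\chi_i^j\Big|\le9 .$$

*Proof.* If no bidder has $x_i\ge v$, take $E(v)=\emptyset$. Otherwise choose $v'\in(v/q,v)$ so close to $v$ that no coordinate of $x$ lies in $[v',v)$ or in $[v'/q,v/q)$. Define
$$p=\min\{p_i(v'):x_i\ge v\},\qquad E(v)=\{k:\ m_k\ge p,\ \kappa_k\ge\lfloor\log_q(pv')\rfloor\}.$$

If $x_i\ge v$, then $m_i\ge p$ and $w_i(H)\ge w_i(v')\ge pv'$. So $i\in E(v)$.

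If $k\in E(v)$, then $m_k\ge p$ and $B_k\ge q^{\kappa_k}>pv'/q$. So $p_k(v'/q)\ge p$. Applying (9) to $k$ and a bidder attaining the minimum $p$ gives $x_k\ge v'/q$. By the choice of $v'$, we get $x_k\ge v/q$.

Finally, we show that $E(v)$ is a union of at most nine intervals of the key order. Every bidder with $\kappa_k\ge\log_q(pH)$ has $m_k\ge w_k(H)/H\ge p$, and so belongs to $E(v)$. These bidders form one interval. The other members of $E(v)$ satisfy
$$\log_q(pv')-1<\kappa_k<\log_q(pH).$$
Since $H/v'<q^7$, this leaves at most eight values of $\kappa_k$. For each value, the condition $m_k\ge p$ selects an interval. Alternating signs sum to $0$ or $\pm1$ on each interval. ∎

**Lemma 6.** Let $x_{\max}=\max_ix_i$. For every set $S$ there is a set $S'$ with $|S'|\le2|S|$ and
$$c(S)\le0.95\,x(S')+6x_{\max}.$$

*Proof.* For a level $\ell\in\{r^{2j},r^{2j+1}\}$, use Lemma 5 with this $j$ to define $T_\ell=E(\ell)\setminus E(q^2\ell)$. We have $E(q^2\ell)\subseteq E(\ell)$, and
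$$\{i:\ell\le x_i<q\ell\}\subseteq T_\ell\subseteq\{i:\ell/q\le x_i<q^2\ell\}.$$
Since $r=q^3$, the sets $T_\ell$ are pairwise disjoint. Within $T_\ell$, the number of bidders with $\ell\in Q_i$ and the number with $\ell\notin Q_i$ differ by at most $18$.

Call $i$ *heavy* if $c_i>x_i/q$. A bidder who is not heavy has $c_i\le0.95x_i$.

A heavy bidder with $c_i=\ell$ lies in $T_\ell$ and has $\ell\in Q_i$. A bidder $k\in T_\ell$ with $\ell\notin Q_k$ has $c_k\le\ell/q^3$ and $x_k\ge\ell/q$, so she is not heavy. We can therefore match all but at most $18$ heavy bidders at each level to distinct partners of this second kind. A matched pair $i,k$ satisfies
$$c_i+c_k\le(1+q^{-3})\ell\le0.95(1+q^{-1})\ell\le0.95(x_i+x_k).$$
An unmatched heavy bidder at level $\ell$ satisfies $c_i\le0.95x_i+0.05\ell$.

Let $S'$ be $S$ together with the partners of its matched heavy members. Then $|S'|\le2|S|$, and
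$$c(S)\le c(S')\le0.95\,x(S')+18\cdot0.05\sum_{\text{levels }\ell\le x_{\max}}\ell .$$
The last term is at most $0.9\,x_{\max}/(1-1/r)\le6x_{\max}$. ∎

Now let $|S|=s\ge1$. We check that $c(S)\le f(s)$ in three cases.

* If $s$ is steep, this follows from (A) and $c\le x$.
* If $s$ is flat and $x_{\max}\ge2\varepsilon f(s)$, apply (C) to the $s$ largest coordinates of $x$, with $x_j=x_{\max}$. Their sum is at most $f(s)$, so $c(S)\le f(s)$.
* If $s$ is flat and $x_{\max}<2\varepsilon f(s)$, Lemma 6 gives
$$c(S)\le0.95(1+\eta)f(2s)+12\varepsilon f(s)\le(0.96+0.04)f(s)=f(s).$$

Thus $c\in K$.

### 6.3 Revenue

Write each of the constraints (A)–(C) as $a\cdot x\le b$. By (1) and linear programming duality, there are multipliers $\mu_{a,b}\ge0$, supported on the constraints tight at $x$, such that $\lambda=\sum\mu_{a,b}\,a$ satisfies $\lambda_i\ge p_i(x_i)$, with equality when $x_i>0$.

Let $R=\sum_iw_i(c_i)$ be the revenue. Then
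$$\sum\mu_{a,b}\,b=\lambda\cdot x=\sum_iw_i(x_i)\ge R. \tag{10}$$

We claim that each bidder satisfies
$$w_i(0.59x_i)\ge\tfrac12m_iz_i+\tfrac12\lambda_i(x_i-z_i)+0.09\,\lambda_i\min\{x_i,z_i\}. \tag{11}$$
To check this, rescale so that $m_i=B_i=1$, and hence $z_i\le1$.

* If $x_i=0$, then $\lambda_i\ge1$ and the right side is at most $0$.
* If $0<x_i\le1$, then $\lambda_i=1$ and the right side is at most $0.59x_i$.
* If $x_i>1$, then $\lambda_i=1/x_i$. The right side increases with $z_i$, so it is at most $1-0.41/x_i$. This is at most $\min\{1,0.59x_i\}$, because $0.59t+0.41/t\ge1$ for $t\ge1$.

Summing (11) and using (8) gives
$$R\ge\tfrac12\mathrm{OPT}+\sum\mu_{a,b}\,\Gamma_{a,b},\qquad\Gamma_{a,b}:=\tfrac12(b-a\cdot z)+0.09\,a\cdot(x\wedge z). \tag{12}$$
We now show that $\Gamma_{a,b}\ge\eta b/4$ for every tight constraint. Recall that $z(S)\le f(|S|)$ for all $S$.

**Type (A).** Here $x(S)=b=f(s)$. By concavity and steepness,
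$$f(s)-f(s/2)\ge\tfrac12\big(f(2s)-f(s)\big)\ge0.005f(s).$$
Let $S_1=\{i\in S:x_i\ge z_i\}$ and $S_2=S\setminus S_1$. Then $a\cdot(x\wedge z)=z(S_1)+x(S_2)$.

If $|S_1|\le s/2$, then
$$\Gamma_{a,b}\ge0.09\,x(S_2)\ge0.09\big(f(s)-(1+\eta)f(s/2)\big).$$
Otherwise $|S_2|\le s/2$, and
$$\Gamma_{a,b}\ge0.09\big(f(s)-z(S)+z(S_1)\big)\ge0.09\big(f(s)-f(s/2)\big).$$
In both cases $\Gamma_{a,b}\ge0.09(0.005-\eta)b\ge\eta b/4$.

**Type (B).** Here $\Gamma_{a,b}\ge\frac12\eta f(s)\ge\eta b/4$.

**Type (C).** Tightness together with (B) gives $x_j\ge\varepsilon f(s)\ge\varepsilon z_j$. Since $j\in S$, it follows that $a\cdot(x\wedge z)\ge\varepsilon z_j$. As $\eta/(2\varepsilon)<0.09\,\varepsilon$,
$$\Gamma_{a,b}\ge\eta f(s)-\frac{\eta}{2\varepsilon}z_j+0.09\,\varepsilon z_j\ge\eta f(s)\ge\eta b/4 .$$

Combining these bounds with (10) and (12) gives $R\ge\frac12\mathrm{OPT}+\frac\eta4R$. Hence
$$R\ge\Big(\frac12+\frac\eta8\Big)\mathrm{OPT}\ge\Big(\frac12+10^{-7}\Big)\mathrm{OPT}.\qquad∎$$

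## 7. What remains open

Theorems 1 and 2 determine the optimal guarantee for randomized mechanisms, and for deterministic mechanisms with public budgets. For slot scheduling with private budgets, two gaps remain. The best universally truthful guarantee lies in $[4/7,\ 3/4]$, and the best deterministic guarantee lies in $[1/2+10^{-7},\ \sqrt3-1]$.
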